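\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6.5in, 10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,multicol}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{The subcritical sine-Gordon model by a Legendre transform}
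\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short construction of the massive sine-Gordon model on the torus for all $\beta\in[4\pi,8\pi)$ and all bounded couplings. The Legendre transform of a truncated one-particle irreducible action solves the Polchinski equation up to an error that is small uniformly in the field, so no large-field analysis is needed. For $\beta<6\pi$ we recover Pelai\v{c}'s theorem that the Laplace transform is Lipschitz in the coupling and the cutoff. For $\beta\ge6\pi$ we show that Lipschitz dependence on the cutoff is false, and we prove the theorem with the optimal modulus of continuity in its place.
\end{abstract}

\begin{multicols}{2}
\tableofcontents
\end{multicols}

\section{Introduction}

\subsection{Initial remarks}

Ultraviolet stability of the sine-Gordon model below $\beta=8\pi$ goes back to \cite{BGN82,NRS86}. Polymer expansions were applied in \cite{DH93,DH00}. Pelai\v{c} \cite{Pel25}, who discusses gaps in those two papers, used such an expansion to construct the massive model on the torus in the whole subcritical range. Arguments based on the Polchinski equation \cite{Pol84} are more direct, but those of \cite{BK87,BB21,GM24} do not pass $6\pi$. Meyer \cite{Mey26} controls that equation to every order for $\beta<8\pi$, with bounds whose growth in the field limits the construction to $\beta<\frac67\cdot8\pi$. The simplest construction known to us in the whole range is that of Bonnefont, Rajam\"aki and Vargas \cite{BRV26}, which extends \cite{LRV23}. It treats general log-correlated fields and couplings of one sign. It rests on cancellations under exchanges of opposite charges, which are tracked by a calculus of iterated differences. See also \cite{Rad26} for a log-Sobolev inequality in the same range.

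Here we prove the main result of \cite{Pel25} using only finitely many kernels, all estimated in absolute value. The idea comes from power counting. With $\sigma=1-\beta/8\pi$, dipoles of size $\lambda$ have weight $\lambda^{4\sigma-2}$, and each covariance line that ties a dipole to larger scales gains a factor $\lambda$. One line gives $\lambda^{4\sigma-1}$, which is small only for $\beta<6\pi$. Two lines give $\lambda^{4\sigma}$, which is always small. The Polchinski equation attaches clusters by single lines. Its Legendre transform involves only the Hessian of the action, and so attaches every cluster by two. We therefore truncate the transformed equation and then transform back exactly. No polymers, regulators or exchange cancellations appear.

The transformed equation is due to Wetterich \cite{Wet93}, and its relation to the Polchinski equation to Morris \cite{Mor94}; see \cite{Kop05} for its use in rigorous perturbation theory. The representation by charges is that of \cite{BK87,BB21}. Stopping at a finite order with an integrable error is the strategy of \cite{LRV23,GM24,Mey26}. What we add is the observation that truncating on the Legendre side makes this error uniform in the field up to $8\pi$. We use translation invariance of the covariance, so we do not recover the generality of \cite{BRV26}.

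One correction to the statement is necessary. Proposition 1.1 of \cite{Pel25} asserts that the Laplace transform is Lipschitz in the cutoff $\eps$ as well as in the coupling. We prove this for $\beta<6\pi$. For $\beta\ge6\pi$ the assertion about $\eps$ is false: we show that the derivative in $\eps$ has exact order $\eps^{4\sigma-1}\log(1/\eps)$.\footnote{The discrepancy seems to originate in the second estimate of \cite[Proposition 2.3]{Pel25}, which has no term carrying the difference between the two cutoffs over from the previous scale.} This is integrable, so the ultraviolet limit and its stated properties are unaffected.

\subsection{Structural remarks}

Section \ref{sec:flow} contains the construction. Section \ref{sec:lower} serves only to show that the modulus in $\eps$ is optimal. Two routine matters, the scale decomposition and the passage from Laplace transforms to measures, are proved in the appendices. No result of \cite{Pel25} is used.

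\subsection{The model}

Fix $\beta\in[4\pi,8\pi)$, so that $\sigma\in(0,\frac12]$. Let $\Phi$ be the Gaussian free field on $\T^2=\mathbb R^2/\mathbb Z^2$ with covariance $\C=(1-\Delta)^{-1}$. Let $\chi$ be a radial probability density of class $\mathcal C^5$ supported in $\{|x|\le\frac12\}$; the mollifier of \cite{Pel25} is one. Put $\chi_\eps=\eps^{-2}\chi(\cdot/\eps)$ and $\C_\eps=\chi_\eps*\C*\chi_\eps$. We identify convolution operators with their kernels.

Fix any $\zeta_\bullet>0$, and let $\mathrm B_\bullet$ be the set of real Borel functions $\zeta$ on $\T^2$ with $|\zeta|\le\zeta_\bullet$. The probability measure $\mu_{\mathrm{sG}}[\eps,\zeta]$ is the law of $\chi_\eps*\Phi$ reweighted by $e^V$, and $\Z$ is its Laplace transform:
\[
V(\phi)=e^{\frac12\beta\C_\eps(0)}\int_{\T^2}\zeta\cos(\sqrt\beta\phi),\qquad
\Z[\eps,\zeta](J)=\int e^{\langle J,\phi\rangle}\mu_{\mathrm{sG}}[\eps,\zeta](\dd\phi).
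\]
Write $\|J\|_*=\|(1-\Delta)J\|_{\Lp^2}$. Let $\mathfrak C$ be the Banach space of continuous functionals on $\mathcal C^\infty(\T^2)$ with finite norm $\|F\|_{\mathfrak C}=\sup_Je^{-\|J\|_*^2}|F(J)|$. Finally, set
\[
\eta(\eps)=1+\eps^{4\sigma-1}\log(1/\eps).
\]
This function is integrable on $(0,1]$, and it is bounded exactly when $\beta<6\pi$. The constants $K$ and those implicit in $\lesssim$ may change from line to line. They depend only on $\beta,\chi,\zeta_\bullet$ and a truncation order $N$, which will depend only on $\beta$.

\begin{prop}\label{main}
The functionals $\Z[\eps,\zeta]$ are uniformly bounded in $\mathfrak C$. For $0<\eps'\le\eps\le1$ and $\zeta,\zeta'\in\mathrm B_\bullet$,
\[
\big\|\Z[\eps,\zeta]-\Z[\eps',\zeta']\big\|_{\mathfrak C}\lesssim\int_{\eps'}^{\eps}\eta(u)\,\dd u+\|\zeta-\zeta'\|_{\Lp^1}.
\]
In particular, $\Z:(0,1]\times\mathrm B_\bullet\to\mathfrak C$ is Lipschitz if $\beta<6\pi$.
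\end{prop}

In \cite{Pel25} the coupling is measured in $\Lp^{5/\sigma}$ and $J$ in a Sobolev norm of high order, so our choice of norms only strengthens the statement. The function $\eta$ cannot be improved.

\begin{prop}\label{sharp}
Let $\beta\ge6\pi$ and let $J$ be the constant $2\pi/(3\sqrt\beta)$. For all small $\eps$ there is a constant coupling $z\in[0,\zeta_\bullet]$ with $|\partial_\eps\Z[\eps,z](J)|\gtrsim\eta(\eps)$. In particular, $\Z$ is not Lipschitz on $(0,\eps_\bullet]\times\mathrm B_\bullet$ for any $\eps_\bullet>0$.
\end{prop}

By Proposition \ref{main}, $\Z$ extends to $\eps=0$ with the same bounds. The remaining conclusions of \cite{Pel25} follow.

\begin{cor}
As $\eps\to0$, $\mu_{\mathrm{sG}}[\eps,\zeta]$ converges weakly to a measure with Laplace transform $\Z[0,\zeta]$ and Gaussian tails. If $\zeta=z$ is constant, the limit is invariant under the symmetries of the torus and reflection-positive. If moreover $z\ne0$ is small, it is not Gaussian.
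\end{cor}

\begin{proof}
For convergence and tails see Appendix \ref{app:laplace}. Invariance holds for each $\eps$ and passes to the limit.

For reflection positivity we argue as in \cite{Pel25}. Let $\vartheta(x_1,x_2)=(x_1,-x_2)$ and $\T_+=\{0<x_2<\frac12\}$. Let $\zeta_n$ vanish within distance $1/n$ of $\partial\T_+$ and equal $z$ elsewhere. For finitely many $J_i\in\mathcal C_c^\infty(\T_+)$ and small $\eps$, the sum $\sum_{i,j}c_i\overline{c_j}\,\Z[\eps,\zeta_n](J_i+\vartheta J_j)$ has the form $\E[F(\Phi)\overline{F(\vartheta\Phi)}]$, where $F$ depends only on the field in $\T_+$. It is nonnegative because the free field is reflection-positive \cite{GJ87}. Let $\eps\to0$ and then $n\to\infty$, using Proposition \ref{main}.

For constant $J=h$, Taylor's formula in $z$ and Lemma \ref{smooth} below give
\[
\log\Z[0,z](h)=\tfrac12h^2+z\big(\cos(\sqrt\beta h)-1\big)+O_h(z^2).
\]
At $h=\pi/\sqrt\beta$ this yields $\log\Z[0,z](2h)-4\log\Z[0,z](h)=8z+O(z^2)$. The measure is even, so the left side would vanish if it were Gaussian.
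\end{proof}

\section{Renormalization group flow}\label{sec:flow}

\subsection{Progressive integration}

Throughout, $t\ge0$ is the flow parameter, $\ell=t+\eps\le1$ is the current length scale, and $\D=\eps\partial_\eps$ at fixed $t$. Appendix \ref{app:scale} provides a decomposition $\C_\eps=\int_0^\infty\dot G_t\,\dd t$ into positive semidefinite convolution operators. Put $G_t=\int_0^t\dot G_s\,\dd s$ and $v_t=\C_\eps(0)-G_t(0)$. The kernel $\dot G_t$ is supported in $\{|x|\le\ell\}$, and
\begin{gather}
\|\D^i\nabla^a\dot G_t\|_{\Lp^\pp}\lesssim(\eps/\ell)^{2i}\ell^{2/\pp-1-a}\qquad(i\le1,\ a\le2,\ \pp\in\{1,\infty\}),\label{cov}\\
v_t=\tfrac1{2\pi}\log(1/\ell)+O(1),\qquad|\D v_t|\lesssim(\eps/\ell)^2.\label{diag}
\end{gather}
Given $J$, the appendix also provides Gaussian fields $\Psi_t$ with mean $\C_\eps J$ and covariance $\C_\eps-G_t$, differentiable in $\eps$. With $X_t=1+\ell^{-2}\big(\|\Psi_t\|_{\Hs^3}^2+\|\partial_\eps\Psi_t\|_{\Hs^3}^2\big)$, they satisfy
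\begin{equation}\label{field}
\E\|\nabla\Psi_t\|_{\Lp^2}^2\le K\ell^{-2}+\|J\|_*^2,\qquad\E X_t\le M_t:=K\ell^{-10}(1+\|J\|_*^2).
\end{equation}
A Gaussian shift gives
\begin{equation}\label{shift}
\Z(J)=e^{\frac12\langle J,\C_\eps J\rangle}\,\frac{\E e^{V(\Psi_0)}}{\E e^{V(\Psi_0)}|_{J=0}}.
\end{equation}

Primes on functionals denote derivatives in the field. Suppose that $W_t$ is $\mathcal C^1$ in $t$ and smooth in the field, that it is bounded together with these derivatives, and that it solves the Polchinski equation with an error $\rho_t$:
\begin{equation}\label{polchinski}
\partial_tW_t=\tfrac12\Tr(W_t''\dot G_t)+\tfrac12\langle W_t',\dot G_tW_t'\rangle-\rho_t,\qquad W_0=V.
\end{equation}
Differentiating the Gaussian expectation gives $\partial_t\E e^{W_t(\Psi_t)}=-\E[\rho_t(\Psi_t)e^{W_t(\Psi_t)}]$. Hence, if $\E_t$ denotes the normalized expectation reweighted by $e^{W_t(\Psi_t)}$,
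\begin{equation}\label{progressive}
\log\E e^{V(\Psi_0)}=\log\E e^{W_T(\Psi_T)}+\int_0^T\E_t[\rho_t(\Psi_t)]\,\dd t.
\end{equation}
We will construct $W_t$, up to a time $T$ independent of $\eps$, so that $\sup_\phi|\rho_t(\phi)|$ is bounded by a high power of $\ell$.

\subsection{The ansatz}

A \emph{configuration} $\xi$ of order $n$ is a list of charges $q_i=\pm1$ at points $x_i\in\T^2$, $1\le i\le n$. In pairings it stands for the measure $\sqrt\beta\sum_iq_i\delta_{x_i}$. Its total charge is $Q=\sum_iq_i$, and its translate by $x$ is $\xi_x$. A \emph{kernel} of order $n$ is a finite signed measure $k$ on such configurations that is invariant under translations and under reversal of all charges. It defines a real, even functional
\[
[k](\phi)=\int e^{\ii\langle\xi,\phi\rangle}\prod_{i=1}^n\zeta(x_i)\;k(\dd\xi).
\]
Each field derivative inserts a factor $\ii\xi$. Therefore
\[
\Tr\big([k_1]''G_t[k_2]''\cdots G_t[k_m]''\dot G_t\big)=[L_t(k_1,\dots,k_m)],
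\]
where the \emph{loop} $L_t$ is the following kernel on the concatenation of $\xi_1,\dots,\xi_m$:
\[
L_t(k_1,\dots,k_m)=(-1)^m\langle\xi_1,G_t\xi_2\rangle\cdots\langle\xi_{m-1},G_t\xi_m\rangle\langle\xi_m,\dot G_t\xi_1\rangle\prod_{i=1}^mk_i(\dd\xi_i).
\]

\begin{defn}
Fix an integer $N\ge13/\sigma$. Let $k_{1,t}$ be $\frac12e^{\beta v_t/2}$ times Lebesgue measure for each sign of the charge. Define recursively
\begin{align}
b_{n,t}&=\frac12\sum_{m\ge2}\ \sum_{\substack{n_1+\dots+n_m=n\\1\le n_i\le N}}L_t(k_{n_1,t},\dots,k_{n_m,t})&&(n\ge2),\label{bdef}\\
k_{n,t}(\dd\xi)&=\int_0^te^{-\frac12\langle\xi,(G_t-G_s)\xi\rangle}\,b_{n,s}(\dd\xi)\,\dd s&&(2\le n\le N).\label{kdef}
\end{align}
The truncated action and its remainder are $\Gamma_t=\sum_{n\le N}[k_{n,t}]$ and $R_t=\sum_{n>N}[b_{n,t}]$.
\end{defn}

The kernels do not depend on $\zeta$. For $\eps>0$ they are $\mathcal C^1$ in $(t,\eps)$ in the total variation norm $\|\cdot\|_\var$. We drop the index $t$ when possible. By construction $\partial_t[k_n]=\frac12\Tr([k_n]''\dot G)+[b_n]$, with $b_1=0$. So, as long as the sum over all loops converges absolutely,
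\begin{equation}\label{wetterich}
\partial_t\Gamma=\frac12\sum_{m\ge0}\Tr\big(\Gamma''(G\Gamma'')^m\dot G\big)-R,\qquad\Gamma_0=V.
\end{equation}
Without $R$, this is Wetterich's equation.

\subsection{Analytic control}

Let $d=d(\xi)$ be the diameter of $\{x_1,\dots,x_n\}$ if $Q=0$, and let $d=\infty$ otherwise. We measure kernels by
\[
\|k\|_r=\int\big(r\wedge d(\xi)\big)^2\,|k|(\dd\xi),
\]
which increases with $r$. For any function $f$ and any $\pp\in[1,\infty]$,
\begin{equation}\label{gain}
\|\langle\xi_x,f\rangle\|_{\Lp^\pp(\dd x)}\le\sqrt\beta\,n\|f\|_{\Lp^\pp},\qquad\text{and if $Q=0$,}\quad
\|\langle\xi_x,f\rangle\|_{\Lp^\pp(\dd x)}\le\sqrt\beta\,n\,d(\xi)\|\nabla f\|_{\Lp^\pp}.
\end{equation}
For the second bound, subtract $f(x_1+x)$ from each $f(x_i+x)$. Now let $\xi,\xi'$ have order at most $N$, and put $r=s+\eps$. Applying \eqref{gain} to each of them and using \eqref{cov}, we get
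\begin{equation}\label{line}
\|\langle\xi,(\D^i\dot G_s)\xi'_x\rangle\|_{\Lp^\pp(\dd x)}\lesssim(\eps/r)^{2i}\,r^{2/\pp-3}\,\big(r\wedge d(\xi)\big)\big(r\wedge d(\xi')\big)\qquad(i\le1,\ \pp\in\{1,\infty\}).
\end{equation}
The torus has volume one and $|k|$ is translation invariant. Thus in any integral against $|k|$ we may replace the integrand by its integral over translates. We call this \emph{averaging}.

\begin{lem}\label{loop}
Let $m\ge2$, and let $k_1,\dots,k_m$ be any kernels of order at most $N$. With $r_0=r_m=\ell$,
\[
\|L_t(k_1,\dots,k_m)\|_\var\le K^m\ell^{-3}\int_{[\eps,\ell]^{m-1}}\prod_{i=1}^m\big(\|k_i\|_{r_{i-1}}\|k_i\|_{r_i}\big)^{1/2}\prod_{i=1}^{m-1}\frac{\dd r_i}{r_i}.
\]
If $\D$ is applied to the $i$-th covariance of the loop, the bound holds with an extra factor $(\eps/r_i)^2$ in the integrand.
\end{lem}

\begin{proof}
Write the $i$-th factor $G_t$ as $\int_\eps^\ell\dot G_{r_i-\eps}\,\dd r_i$. Bound $\langle\xi_m,\dot G_t\xi_1\rangle$ by \eqref{line} with $\pp=\infty$. Then integrate out $\xi_m,\dots,\xi_2$ in turn, by averaging and \eqref{line} with $\pp=1$, and finally integrate out $\xi_1$. The $i$-th configuration contributes $\int(r_{i-1}\wedge d)(r_i\wedge d)\,\dd|k_i|$, to which we apply Cauchy--Schwarz.
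\end{proof}

The next proposition is the only multiscale estimate we need. Put $\kappa=4\sigma\wedge\frac32$ and $\Lambda=\log(e/\eps)$.

\begin{prop}\label{kernels}
The kernels $k_{n,t}$ and $b_{n,t}$ are supported on configurations of diameter at most $(n-1)\ell$. For $\eps\le r\le\ell$,
\begin{align}
\|k_{n,t}\|_r&\lesssim\ell^{2\sigma n}(r/\ell)^\kappa,&\|b_{n,t}\|_\var&\le K^n\ell^{2\sigma n-3},\label{size}\\
\|\D k_{n,t}\|_\ell&\lesssim\Lambda\,\ell^{2\sigma n}(\eps/\ell)^\kappa,&\|\D b_{n,t}\|_\var&\le K^n\Lambda\,\ell^{2\sigma n-3}(\eps/\ell)^\kappa.\label{dsize}
\end{align}
\end{prop}

\begin{proof}
We use induction on $n$. The support property holds because $G_t$ has range $\ell$. Since $\beta/4\pi=2-2\sigma$, \eqref{diag} gives the bounds on $k_1$, even with $2$ in place of $\kappa$ and without $\Lambda$.

\emph{Proof of \eqref{size}.} For a loop in \eqref{bdef}, the integrand in Lemma \ref{loop} is at most $K^m\ell^{2\sigma n}\prod_{i<m}(r_i/\ell)^\kappa$. There are at most $2^n$ loops, so the bound on $b_n$ follows.

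To bound $k_n$, put $\lambda=s+\eps$ and let $\xi$ lie in the support of $b_{n,s}$. Its diameter is $O(\lambda)$, and $\|\nabla(G_t-G_s)\|_{\Lp^\infty}\lesssim1/\lambda$. Hence $\langle\xi,(G_t-G_s)\xi\rangle=\beta Q^2(v_s-v_t)+O(1)$, and by \eqref{diag},
\begin{equation}\label{damping}
(r\wedge d)^2e^{-\frac12\langle\xi,(G_t-G_s)\xi\rangle}\lesssim
\begin{cases}(r\wedge\lambda)^2,&Q=0,\\ r^2(\lambda/\ell)^{(2-2\sigma)Q^2},&Q\ne0.\end{cases}
\end{equation}
Insert this in \eqref{kdef}. Since $n\ge2$, we have $2\sigma n\ge\kappa$, and so
\[
\|k_{n,t}\|_r\lesssim\ell^{2\sigma n-\kappa}\int_0^\infty\lambda^{\kappa-3}(r\wedge\lambda)^2\,\dd\lambda+r^2\ell^{2\sigma-2}\int_0^\ell\lambda^{2\sigma(n-1)-1}\,\dd\lambda\lesssim\ell^{2\sigma n}(r/\ell)^\kappa.
\]

\emph{Proof of \eqref{dsize}.} We show along the way that $\Lambda$ is not needed for $b_2$, $k_2$ and $b_3$. In a loop, $\D$ falls on one of $2m$ factors. On $\dot G_t$ it costs $(\eps/\ell)^2$. On a factor $G_t$ it costs
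\[
\int_\eps^\ell(\eps/r)^2(r/\ell)^\kappa\,\frac{\dd r}r\lesssim(\eps/\ell)^\kappa.
\]
On a kernel we use $\|\D k_{n_i}\|_r\le\|\D k_{n_i}\|_\ell$ and the induction hypothesis. Each adjacent $r$-integral still converges, because the kernel at the other end of that covariance supplies $(r/\ell)^{\kappa/2}$. This bounds $\D b_n$, with a factor $\Lambda$ only if a kernel of lower order has one. As $b_2$ involves only $k_1$, the same argument bounds $\D b_2$ with $\frac74$ in place of $\kappa$.

In \eqref{kdef}, $\D$ may also fall on the exponential, which costs $(\eps/\lambda)^2$ by \eqref{cov}. Take $r=\ell$ in \eqref{damping}. If $n=2$, then $Q^2\in\{0,4\}$ and the right side is at most $\lambda^2$. Thus
\[
\|\D k_{2,t}\|_\ell\lesssim\int_\eps^\ell(\eps/\lambda)^{7/4}\lambda^{4\sigma}\frac{\dd\lambda}\lambda\le\ell^{4\sigma}\int_\eps^\infty(\eps/\lambda)^{7/4}(\lambda/\ell)^\kappa\frac{\dd\lambda}\lambda\lesssim\ell^{4\sigma}(\eps/\ell)^\kappa.
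\]
If $n\ge3$, the right side of \eqref{damping} is at most $\lambda^2(\ell/\lambda)^{2\sigma}$. Apart from any factor $\Lambda$ inherited from $\D b_n$, we get
\[
\|\D k_{n,t}\|_\ell\lesssim\ell^{2\sigma n}(\eps/\ell)^\kappa\int_\eps^\ell(\lambda/\ell)^{2\sigma(n-1)-\kappa}\,\frac{\dd\lambda}\lambda.
\]
For $n=3$ nothing is inherited and the integral is at most $\Lambda$. For $n\ge4$ the integral is bounded.
\end{proof}

We now translate these bounds into bounds on functionals. Give $\mathcal C^1(\T^2)$ the norm $|f|_\ell=\ell^{-1}\|f\|_{\Lp^\infty}+\|\nabla f\|_{\Lp^\infty}$, with dual norm $|\cdot|_\ell^*$. By \eqref{gain}, and by testing against single charges and short dipoles,
\begin{equation}\label{duality}
|\langle\xi,f\rangle|\le\sqrt\beta\,n\,(\ell\wedge d)\,|f|_\ell,\qquad|f|_\ell\lesssim\sup_{\xi\text{ of order}\le2}\frac{|\langle\xi,f\rangle|}{\ell\wedge d(\xi)}.
\end{equation}
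To treat both parameters at once, let $\partial$ denote either $\partial_\eps$ or the derivative in $\zeta$ along a bounded function $\upsilon$. Put $\delta=\eta(\eps)$ in the first case and $\delta=\|\upsilon\|_{\Lp^1}$ in the second.

\begin{lem}\label{functionals}
There is a constant $T\in(0,\frac12]$ such that for $t,\eps\le T$ and $\zeta\in\mathrm B_\bullet$, equation \eqref{wetterich} holds and, for all $\phi,f\in\mathcal C^1$,
\begin{gather}
|\Gamma''(\phi)f|_\ell^*\lesssim|f|_\ell,\qquad|G\Gamma''(\phi)f|_\ell\le\tfrac12|f|_\ell,\label{hess}\\
|(\partial\Gamma)''(\phi)f|_\ell^*+|(\partial G)\Gamma''(\phi)f|_\ell\lesssim\delta\ell^{-2}|f|_\ell,\label{dhess}\\
|R(\phi)|+|R'(\phi)|_\ell^*+|GR'(\phi)|_\ell\lesssim\ell^{2\sigma N-3},\qquad|(\partial R)(\phi)|\lesssim\delta\ell^{2\sigma N-5},\label{rem}\\
\Gamma(\phi)-\Gamma(0)\le K\ell^{-2}+\tfrac1{16}\|\nabla\phi\|_{\Lp^2}^2.\label{stab}
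\end{gather}
\end{lem}

\begin{proof}
For small $T$, the bounds just proved make the sum over all loops converge geometrically. This gives \eqref{wetterich} and the bound on $R$. The one-point marginals of $|b_n|$ are multiples of Lebesgue measure, so $R'(\phi)$ is a function bounded by $K\ell^{2\sigma N-3}$. By \eqref{cov}, $|g|_\ell^*+|Gg|_\ell\lesssim\|g\|_{\Lp^\infty}$ for every bounded $g$. This proves the first part of \eqref{rem}.

By \eqref{duality}, $|[k]''(\phi)f|_\ell^*\lesssim\|k\|_\ell|f|_\ell$ for any kernel of order at most $N$, which bounds $\Gamma''$. The bounds on $(\partial_\eps\Gamma)''$ and $\partial_\eps R$ follow in the same way from \eqref{dsize}, since $\eps^{-1}\Lambda(\eps/\ell)^\kappa\lesssim\eta\ell^{-2}$. A derivative in $\zeta$ replaces one factor $\zeta(x_i)$ by $\upsilon(x_i)$, and averaging turns $|\upsilon(x_i)|$ into $\|\upsilon\|_{\Lp^1}$. This bounds $(\partial\Gamma)''$ and $\partial R$ in the second case, in which $\partial G=0$.

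Next, pair $(\D^iG)\Gamma''(\phi)f$ with a configuration of order at most two. By \eqref{duality}, averaging and \eqref{line} with $\pp=1$,
\[
|(\D^iG)\Gamma''(\phi)f|_\ell\lesssim|f|_\ell\sum_{n\le N}\int_\eps^\ell\frac{\dd r}r\,(\eps/r)^{2i}\int(r\wedge d)(\ell\wedge d)\,\dd|k_n|.
\]
For $i=0$, Cauchy--Schwarz and \eqref{size} bound the sum by $K\ell^{2\sigma}$, which is at most $\frac12$ for small $T$. For $i=1$ we use $\int_\eps^\ell(\eps/r)^2(r\wedge d)\,\dd r/r\le\eps\wedge d$ and the elementary inequality
\[
(\eps\wedge d)(\ell\wedge d)\le(\eps\wedge d)^2+\eps\int_\eps^\ell(r\wedge d)^2\,\frac{\dd r}{r^2}.
\]
By \eqref{size} the sum is then $\lesssim\ell^{-\kappa}\big(\eps^\kappa+\eps\int_\eps^1r^{\kappa-2}\dd r\big)\lesssim\eps\eta\ell^{-2}$. This completes \eqref{hess} and \eqref{dhess}.

Finally, $\Gamma(\phi)-\Gamma(0)\lesssim\sum_n\int(1-\cos\langle\xi,\phi\rangle)\,\dd|k_n|$. The configurations with $Q\ne0$ have mass at most $\ell^{-2}\|k_n\|_\ell\lesssim\ell^{-2}$. On the others $d\le N(\ell\wedge d)$. By $1-\cos u\le u^2$, averaging and \eqref{gain} with $\pp=2$, they contribute at most $K\ell^{2\sigma}\|\nabla\phi\|_{\Lp^2}^2$. This gives \eqref{stab} for small $T$.
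\end{proof}

\subsection{The Legendre transform}

Let $t,\eps\le T$. By \eqref{hess} and the contraction principle, for each $\phi\in\mathcal C^1$ there is a unique $y=y(\phi)\in\mathcal C^1$ with
\[
y=\phi+G\Gamma'(y).
\]
Write $j=\Gamma'(y)$ and $A=(1-G\Gamma''(y))^{-1}$; the operator $A$ has norm at most $2$ for $|\cdot|_\ell$. Define
\[
W(\phi)=\Gamma(y)-\tfrac12\langle j,Gj\rangle,\qquad U(\phi)=W(\phi)-\Gamma(0),\qquad\rho(\phi)=R(y).
\]
The constant $\Gamma(0)$ is the divergent vacuum energy. It cancels in \eqref{shift} and in $\E_t$.

\begin{lem}\label{legendre}
The functionals $W$ and $\rho$ satisfy \eqref{polchinski}. Moreover,
\begin{gather}
-K|\phi|_\ell^2\le U(\phi)\le K\ell^{-2}+\tfrac18\|\nabla\phi\|_{\Lp^2}^2,\qquad|\rho(\phi)|\lesssim\ell^{2\sigma N-3},\label{Ubound}\\
\big|\partial[U(\Psi)]\big|\lesssim\delta\ell^{-2}X,\qquad\big|\partial[\rho(\Psi)]\big|\lesssim\delta\ell^{2\sigma N-5}X.\label{dbound}
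\end{gather}
\end{lem}

\begin{proof}
By the implicit function theorem, $y$ and $W$ are $\mathcal C^1$ in $(t,\eps)$ and smooth in $(\phi,\zeta)$. For $\eps$ bounded away from $0$, $W$ and these derivatives are bounded, because the kernels have bounded mass. Under any variation of the field and the parameters,
\[
\dd y=\dd\phi+(\dd G)j+G\,\dd j,\qquad\dd j=(\dd\Gamma)'(y)+\Gamma''(y)\,\dd y.
\]
The terms containing $\dd j$ cancel in $\dd W$, and we obtain
\begin{equation}\label{variation}
\dd W=(\dd\Gamma)(y)+\langle j,\dd\phi\rangle+\tfrac12\langle j,(\dd G)j\rangle,\qquad
\dd y=A\big(\dd\phi+(\dd G)j+G(\dd\Gamma)'(y)\big).
\end{equation}
Varying $\phi$ gives $W'=j$ and $W''=\Gamma''(y)A$. Varying $t$ gives $\partial_tW=(\partial_t\Gamma)(y)+\frac12\langle W',\dot GW'\rangle$. The series in \eqref{wetterich}, evaluated at $y$, is the Neumann series of $\frac12\Tr(W''\dot G)$. Since also $G_0=0$, \eqref{polchinski} follows.

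We have $0\le G\le(1-\Delta)^{-1}$, so $\|\nabla Gj\|_{\Lp^2}^2\le\langle j,Gj\rangle$. Thus $\|\nabla y\|_{\Lp^2}^2\le2\|\nabla\phi\|_{\Lp^2}^2+2\langle j,Gj\rangle$, and \eqref{stab} gives the upper bound on $U$. The bound on $\rho$ is in \eqref{rem}.

The functionals $\Gamma$ and $\partial\Gamma$ are even, so their gradients vanish at $0$. Integrating \eqref{hess} and \eqref{dhess} along the segment from $0$ to $y$ gives $|y|_\ell\le2|\phi|_\ell$ and
\begin{align*}
|j|_\ell^*&\lesssim|\phi|_\ell,&|\Gamma(y)-\Gamma(0)|&\lesssim|\phi|_\ell^2,\\
|(\partial\Gamma)'(y)|_\ell^*+|(\partial G)j|_\ell&\lesssim\delta\ell^{-2}|\phi|_\ell,&|(\partial\Gamma)(y)-(\partial\Gamma)(0)|&\lesssim\delta\ell^{-2}|\phi|_\ell^2.
\end{align*}
As $Gj=y-\phi$, the first line gives the lower bound on $U$. Now take $\phi=\Psi$. By \eqref{variation} and the symmetry of $AG=\sum_m(G\Gamma'')^mG$,
\begin{equation}\label{explicit}
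\begin{aligned}
\partial[U(\Psi)]&=(\partial\Gamma)(y)-(\partial\Gamma)(0)+\big\langle j,\partial\Psi+\tfrac12(\partial G)j\big\rangle,\\
\partial[\rho(\Psi)]&=(\partial R)(y)+\big\langle R'(y),A\big(\partial\Psi+(\partial G)j\big)\big\rangle+\big\langle(\partial\Gamma)'(y),AGR'(y)\big\rangle.
\end{aligned}
\end{equation}
The embedding $\Hs^3\subset\mathcal C^1$ gives $|\Psi|_\ell\lesssim X^{1/2}$ and $|\partial\Psi|_\ell\lesssim\delta X^{1/2}$. Every other factor has been estimated above or in \eqref{rem}, and \eqref{dbound} follows.
\end{proof}

\subsection{Remaining steps}

The error is so small that crude moment bounds suffice. If $Y$ is a Gaussian vector in a Hilbert space, with any mean and with covariance at most $1$, then
\begin{equation}\label{gauss}
\E e^{\|Y\|^2/4}\le e^{\E\|Y\|^2/2}.
\end{equation}
Indeed, in an eigenbasis of the covariance, a coordinate with mean $u$ and variance $v\le1$ contributes the factor $(1-v/2)^{-1/2}e^{u^2/(4-2v)}\le e^{(v+u^2)/2}$.

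\begin{proof}[Proof of Proposition \ref{main}]
First let $\eps\le T$. From now on $U_t$ and $\rho_t$ stand for $U_t(\Psi_t)$ and $\rho_t(\Psi_t)$. By \eqref{shift} and \eqref{progressive},
\begin{equation}\label{formula}
\log\Z(J)=\tfrac12\langle J,\C_\eps J\rangle+F(J)-F(0),\qquad F(J)=\log\E e^{U_T}+\int_0^T\E_t[\rho_t]\,\dd t.
\end{equation}
Combine \eqref{Ubound} and \eqref{field} with \eqref{gauss} for $Y=\nabla\Psi_t$, and with Jensen's inequality. This gives
\begin{equation}\label{twosided}
\E e^{2U_t}\le e^{K\ell^{-2}+\frac12\|J\|_*^2},\qquad\E e^{U_t}\ge e^{-KM_t}.
\end{equation}
Taking $t=T$, we find $F(J)\le K+\frac14\|J\|_*^2$ and $F(0)\ge-K$. Hence
\begin{equation}\label{Zbound}
\Z(J)\lesssim e^{\frac34\|J\|_*^2}.
\end{equation}

Next, $X_t/M_t$ is the squared norm of a Gaussian vector and has mean at most $1$, so $\E e^{X_t/4M_t}\le e^{1/2}$ by \eqref{gauss}. Cauchy--Schwarz and \eqref{twosided} give $\E_t[e^{X_t/8M_t}]\le e^{KM_t}$. Under $\E_t$, the variable $X_t/8M_t$ therefore exceeds $KM_t+u$ with probability at most $e^{-u}$. It follows that
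\begin{equation}\label{moments}
\E_t[X_t^m]\lesssim_mM_t^{2m}\qquad(m\ge1).
\end{equation}
Differentiating \eqref{formula} gives
\begin{equation}\label{dF}
\partial F(J)=\E_T[\partial U_T]+\int_0^T\big(\E_t[\partial\rho_t]+\Cov_t(\rho_t,\partial U_t)\big)\,\dd t.
\end{equation}
By Lemma \ref{legendre} and \eqref{moments}, the first term is $\lesssim\delta(1+\|J\|_*^2)^2$, and the integrand is $\lesssim\delta\ell^{2\sigma N-25}(1+\|J\|_*^2)^2$. We chose $2\sigma N\ge26$. Since also $|\partial_\eps\langle J,\C_\eps J\rangle|\lesssim\|J\|_*^2$, we conclude that
\begin{equation}\label{dlogZ}
|\partial\log\Z(J)|\lesssim\delta(1+\|J\|_*^2)^2.
\end{equation}

If $T\le\eps\le1$, then $|V|\lesssim1$ and $|\partial[V(\Psi_0)]|\lesssim\delta X_0$, so \eqref{Zbound} and \eqref{dlogZ} follow directly from \eqref{shift}. In all cases, therefore, $|\partial\Z(J)|\lesssim\delta e^{\|J\|_*^2}$. Integrate this from $\eps'$ to $\eps$, and along the segment from $\zeta'$ to $\zeta$.
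\end{proof}

The following supplement is used only for non-Gaussianity and in Section \ref{sec:lower}.

\begin{lem}\label{smooth}
Fix $J$, and let $\zeta=z\in[-\zeta_\bullet,\zeta_\bullet]$ be constant. For $1\le m\le4$ and small $\eps$,
\[
|\partial_z^m\log\Z(J)|\lesssim_J1,\qquad|\partial_z^m\partial_\eps\log\Z(J)|\lesssim_J\eta(\eps).
\]
\end{lem}

\begin{proof}
In a term of order $n$, a $z$-derivative replaces $z^n$ by $nz^{n-1}$. A further field derivative along $g$ inserts a factor of size at most $\sqrt\beta\,n|g|_\ell$. The proofs of \eqref{hess}--\eqref{rem} used only absolute values. These bounds therefore survive any fixed number of such derivatives, with $K$ in place of $\frac12$. Derivatives in $z$ also preserve evenness. From
\[
\partial_zy=AG(\partial_z\Gamma)'(y),\qquad\partial_zA=AG\,\partial_z[\Gamma''(y)]\,A,
\]
we see inductively that, at $\phi=\Psi$, the first four $z$-derivatives of $y$ and $A$ have norm $\lesssim X^c$. Here and below $c$ denotes an exponent independent of $N$. Differentiating \eqref{explicit} shows that \eqref{dbound} survives four $z$-derivatives, with $X^c$ in place of $X$. This includes the case $\partial=\partial_z$, $\delta=1$.

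Now differentiate \eqref{dF}, using $\partial_z\E_t[Y]=\E_t[\partial_zY]+\Cov_t(Y,\partial_zU_t)$. Each resulting term contains the original derivative $\partial$ once, and each term under the integral contains $\rho_t$ or one of its derivatives. By \eqref{moments}, the terms at time $T$ are $\lesssim_J\delta$ and the integrand is $\lesssim_J\delta\ell^{2\sigma N-c}$. As $\Z$ does not depend on $N$, we may take $2\sigma N\ge c$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We prove Proposition \ref{sharp} by computing the third order in $z$. Let $\eps$ be small, and put $g(z)=\partial_\eps\log\Z[\eps,z](J)$. It suffices to show that
\begin{equation}\label{third}
|g'''(0)|\gtrsim\eta(\eps).
\end{equation}
Indeed, $|g''''|\lesssim\eta$ by Lemma \ref{smooth}. For a small fixed $h\le\zeta_\bullet/3$, \eqref{third} then gives $|g(3h)-3g(2h)+3g(h)-g(0)|\gtrsim\eta$, so $|g|\gtrsim\eta$ at one of these four points. Finally $|\partial_\eps\Z(J)|\ge|g|$, because $\Z(J)\ge1$ for an even measure.

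Let $I_\pm=e^{\beta\C_\eps(0)/2}\int e^{\pm\ii\sqrt\beta\chi_\eps*\Phi}$, so that $V(\Psi_0)=\frac z2\big(e^{\ii\sqrt\beta J}I_++e^{-\ii\sqrt\beta J}I_-\big)$. With $w=e^{\beta\C_\eps}$, the joint cumulant of $I_+,I_+,I_-$ is
\[
\mathfrak c=\iint\frac{w(u)w(v)}{w(u-v)}\,\dd u\,\dd v-\int\frac1w-2\int w+2.
\]
Since $\sqrt\beta J=2\pi/3$, the cumulants of total charge $\pm3$ cancel between the numerator and denominator of \eqref{shift}. Hence $g'''(0)=\frac34(\cos\frac{2\pi}3-1)\,\partial_\eps\mathfrak c=-\frac98\partial_\eps\mathfrak c$. Differentiating, and symmetrizing under $v\mapsto u-v$, we get
\begin{equation}\label{dc}
\partial_\eps\mathfrak c=\beta\int(\partial_\eps\C_\eps)\,(2wH-P),
\end{equation}
where
\[
H(u)=\int\Big(\cosh\big(\beta\C_\eps(v)-\beta\C_\eps(v-u)\big)-1\Big)\dd v\ge0,\qquad P=\frac{w*w-1}{w}.
\]

To compute $\partial_\eps\C_\eps$, view $\chi*\chi$ as a function of the radius and let $\nu(x)=\int_{|x|}^\infty r\,(\chi*\chi)(r)\,\dd r$. This function is nonnegative, nonzero and supported in the unit disc. With $\nu_\eps=\eps^{-2}\nu(\cdot/\eps)$ we have $\partial_\eps(\chi_\eps*\chi_\eps)=\eps\Delta\nu_\eps$. Since $\Delta\C=\C-\delta_0$,
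\begin{equation}\label{dC}
\partial_\eps\C_\eps=-\eps\nu_\eps+\eps\,\nu_\eps*\C.
\end{equation}
Put $\alpha=\beta/2\pi\in[3,4)$ and $\bar u=|u|+\eps$. The standard bounds $\C(u)=\frac1{2\pi}\log(1/|u|)+O(1)$ and $|\nabla\C(u)|\lesssim1/|u|$ imply
\[
w(u)\asymp\bar u^{-\alpha},\qquad\int w\lesssim\eps^{2-\alpha},\qquad|\nabla\C_\eps(u)|\lesssim1/\bar u,\qquad|\nu_\eps*\C(u)|\lesssim\log(2/|u|).
\]
One of $|v|$ and $|u-v|$ is at least $|u|/2$, so $w*w\lesssim\eps^{2-\alpha}w$ and $|P|\lesssim\eps^{2-\alpha}$. The integrand of $H(u)$ is $\lesssim(w(v)+w(v-u))/w(u)$ for $|v|\le2\bar u$, and $\lesssim|u|^2/|v|^2$ elsewhere. Thus
\[
w(u)H(u)\lesssim\eps^{2-\alpha}+|u|^{2-\alpha}\log(2/|u|).
\]
Insert \eqref{dC} in \eqref{dc}. As $\alpha<4$, these estimates leave
\[
\partial_\eps\mathfrak c=-2\beta\eps\int\nu_\eps wH+O(\eps^{3-\alpha}).
\]
For $|p|\le1$ we have $\hat\chi(p)\ge\cos\frac12$. So for $|u|\le\eps$, the inequality $\cosh x-1\ge x^2/2$ and Parseval's identity give
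\[
H(u)\gtrsim\sum_{p\in2\pi\mathbb Z^2,\ |p|\le1/\eps}\frac{(p\cdot u)^2}{(1+|p|^2)^2}\gtrsim|u|^2\log(1/\eps).
\]
Therefore $-\partial_\eps\mathfrak c\gtrsim\eps^{3-\alpha}\log(1/\eps)$. Since $3-\alpha=4\sigma-1\le0$, this proves \eqref{third}.\qed

\appendix

\section{Scale decomposition}\label{app:scale}

We use the construction of \cite{Bau13}. Let $\varphi$ be the square of the Fourier transform of a smooth even bump supported in $[-\frac12,\frac12]$. Normalize it so that $\Theta(u)=\int_u^\infty s\varphi(s)\,\dd s$ has $\Theta(0)=1$. With $\omega=\sqrt{1-\Delta}$, set
\[
\dot G_t=\chi_\eps*t\varphi(t\omega)*\chi_\eps,\qquad\Psi_t=\chi_\eps*\Theta(t\omega)^{1/2}\Phi+\C_\eps J.
\]
The operator $\varphi(t\omega)$ is a superposition of the propagators $\cos(s\omega)$ with $|s|\le t$. By finite propagation speed, $\dot G_t$ has range at most $t+\eps=\ell$.

Write $\langle p\rangle=(1+|p|^2)^{1/2}$. Since $\chi$ is even, compactly supported and $\mathcal C^5$, we have $|\hat\chi(p)|\lesssim\langle p\rangle^{-5}$ and $|\nabla\hat\chi(p)|\lesssim|p|\langle p\rangle^{-6}$. Let $m_t(p)=\hat\chi(\eps p)^2\Theta(t\langle p\rangle)$, so that $\C_\eps-G_t$ has multiplier $m_t(p)\langle p\rangle^{-2}$. For $i\le1$,
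\[
\big|\D^i\big(\hat\chi(\eps p)^2\varphi(t\langle p\rangle)\big)\big|+|\D^im_t(p)|\lesssim(\eps|p|)^{2i}(1+\ell|p|)^{-10}.
\]
Moreover,
\begin{equation}\label{sum}
\sum_{p\in2\pi\mathbb Z^2}\langle p\rangle^a(1+\ell|p|)^{-10}\lesssim\ell^{-2-a}\qquad(0\le a\le6).
\end{equation}
Together these give \eqref{cov} for $\pp=\infty$ and the bound on $\D v_t$. The case $\pp=1$ follows from the finite range. Since $m_t(p)=1+O(\ell\langle p\rangle)$,
\[
v_t=\sum_{|p|\le1/\ell}\langle p\rangle^{-2}+O(1)=\tfrac1{2\pi}\log(1/\ell)+O(1).
\]

Almost surely $\Phi\in\Hs^{-1}$, so $\Psi_t$ is continuously differentiable in $\eps>0$ with values in $\Hs^3$. The Fourier modes of $\Psi_t$ have variance $\lesssim\langle p\rangle^{-2}(1+\ell|p|)^{-10}$, and those of $\partial_\eps\Psi_t$ have variance $\lesssim(1+\ell|p|)^{-10}$. The means satisfy $\|\nabla\C_\eps J\|_{\Lp^2}\le\|J\|_*$ and $\|\C_\eps J\|_{\Hs^3}+\|\partial_\eps\C_\eps J\|_{\Hs^3}\lesssim\|J\|_*$. Now \eqref{field} follows from \eqref{sum}.

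\section{Laplace transforms}\label{app:laplace}

Let $\Pi_n$ project onto the Fourier modes $|p|\le n$. Integrate the bound $\Z[\eps,\zeta](J)\lesssim e^{\|J\|_*^2}$ over a centered Gaussian $J$ with covariance $2\lambda(1-\Delta)^{-4}\Pi_n$. For small $\lambda>0$, \eqref{gauss} bounds the right side uniformly in $n$. Letting $n\to\infty$ gives
\[
\int e^{\lambda\|\phi\|_{\Hs^{-4}}^2}\,\mu_{\mathrm{sG}}[\eps,\zeta](\dd\phi)\lesssim1.
\]
So the measures are tight in $\Hs^{-5}$, and each $e^{\langle J,\phi\rangle}$ is uniformly integrable. Every limit point as $\eps\to0$ therefore has Laplace transform $\Z[0,\zeta]$, which determines it. The displayed Gaussian tail bound passes to the limit by lower semicontinuity.

\end{document}
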